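\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UO}{\operatorname{UO}}
\newcommand{\BU}{\operatorname{BU}}

\title{A short proof that escaping sets are not sigma-compact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D05, Secondary 37F10, 54H05.}

\begin{document}

\begin{abstract}
Rempe showed that the escaping set of a transcendental entire function is never $\sigma$-compact. We give a short proof of the full form of his result, based on the theorems of Montel and Picard. The same construction produces arbitrarily slowly escaping points, and implies that the escaping set is never a $G_{\delta\sigma}$ set.
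\end{abstract}

\maketitle

\section{Introduction}

Consider a transcendental entire function $f$, with iterates $f^n$, and its \emph{escaping set}
\[ I(f):=\{z\in\C\colon f^n(z)\to\infty \text{ as } n\to\infty\}. \]
Eremenko \cite{Ere89} began the systematic study of this set. He proved that it always meets the \emph{Julia set} $J(f)$, which consists of the points near which the iterates do not form a normal family. The survey \cite{BR25} describes the subsequent development of the subject.

Writing out the definition of convergence shows that $I(f)$ is an $F_{\sigma\delta}$ set. In 2009, Rippon \cite[Problem~8, p.~2960]{Obe09} asked whether it can be an $F_\sigma$ set or, equivalently, \emph{$\sigma$-compact}: a union of countably many compact sets. Rempe \cite[Theorem~1.2]{Rem20} showed that it cannot. His result also concerns the set $\UO(f)$ of points with unbounded orbit, and the \emph{bungee set} $\BU(f):=\UO(f)\setminus I(f)$.

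\begin{thm}[Rempe]\label{thm:main}
Suppose that $f$ is a transcendental entire function and that $X\subset\UO(f)$ is $\sigma$-compact. Then $X$ contains neither $I(f)\cap J(f)$ nor $\BU(f)\cap J(f)$.

Consequently, none of $I(f)$, $\UO(f)$ and $\BU(f)$ is $\sigma$-compact, and the same holds for their intersections with $J(f)$.
\end{thm}

Rempe observed that a point whose orbit grows slowly enough cannot lie in $X$. The difficult part is to find such points, and for this he used the theory of annular itineraries of Rippon and Stallard \cite{RS15}. That theory rests on two quantitative covering theorems for annuli, one proved with the hyperbolic metric and the other with Harnack's inequality. It treats functions with and without multiply connected Fatou components separately. The original construction of slowly escaping points in \cite{RS11} also needs two covering results of this kind.

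Our purpose is to prove Theorem~\ref{thm:main} without this theory. In place of annuli, we use the union of the first $k$ forward images of a disc. These sets cover one another by their very definition, they exhaust the plane by Montel's theorem, and Picard's theorem allows us to cut larger and larger holes in them. No estimates or case distinctions are involved, and we do not need to know beforehand that escaping points exist.

This construction, Proposition~\ref{prop:cover}, is the new ingredient. Its statement is modelled on \cite[Theorem~1.1]{RS15}. We give up the control over the shape and position of the sets that is provided there, and in return obtain a covering property that holds at every index and without exceptions. The method of delaying an orbit within a chain of compact sets is taken from \cite{RS11}, and the compactness argument that keeps it out of $X$ from \cite{Rem20}. Both are proved in full below.

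\section{Proof of the theorem}

Besides the open mapping theorem, we use three classical facts about a transcendental entire function $f$; see \cite{Fat26,Ber93} for the dynamical background.
\begin{itemize}
\item The set $J(f)$ is closed and unbounded, and $f^{-1}(J(f))\subset J(f)$.
\item (Montel) If an open disc $D$ meets $J(f)$, then $\bigcup_{n\geq0}f^n(D)$ omits at most one point of $\C$.
\item (Picard) The set $f^{-1}(w)$ is unbounded for all $w\in\C$, with at most one exception.
\end{itemize}
We write $\Delta_r:=\{z\in\C\colon |z|\leq r\}$.

\begin{prop}\label{prop:cover}
For every transcendental entire function $f$, there are non-empty compact sets $A_0,A_1,\ldots\subset J(f)$ such that $\min_{z\in A_k}|z|\to\infty$ as $k\to\infty$, and
\[ f(A_k)\supset A_0\cup A_1\cup\dots\cup A_{k+1}\qquad\text{for all }k\geq0. \]
\end{prop}

\begin{proof}
Take an open disc $D$ that meets $J(f)$, and enlarge it to include the exceptional points, if any, in the theorems of Montel and Picard. Then the bounded open sets
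\[ U_k:=D\cup f(D)\cup\dots\cup f^k(D) \]
increase to $\C$, and every point outside $D$ has arbitrarily large preimages. We claim that, for each fixed $r>0$ and all sufficiently large $k$,
\begin{equation}\label{eqn:hole}
 f(U_k\setminus\Delta_r)\supset U_{k+1}\setminus D.
\end{equation}
Indeed, the open sets $f(U_k\setminus\Delta_r)$ increase with $k$, and together they cover $\C\setminus D$. So, for large $k$, they contain the compact set $f(\Delta_r)\setminus D$. Any other point of $U_{k+1}\setminus D$ has a preimage in $U_k$ by the definition of $U_{k+1}$, and this preimage cannot lie in $\Delta_r$. This proves the claim.

Let $r_k$ be the largest integer $r\in\{1,\dots,k\}$ satisfying \eqref{eqn:hole}. By the claim, $r_k$ is defined for large $k$, and $r_k\to\infty$. Fix $k_0$ so large that, for all $k\geq k_0$, the number $r_k$ is defined, $D\subset\Delta_{r_k}$, and $U_k\setminus D$ meets $J(f)$. For these $k$, put
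\[ S_k:=J(f)\cap(U_k\setminus\Delta_{r_k}). \]
By \eqref{eqn:hole} and the backward invariance of $J(f)$,
\[ f(S_k)\supset J(f)\cap(U_{k+1}\setminus D)\supset S_{k_0}\cup\dots\cup S_{k+1}. \]
The middle set is non-empty, and hence so is $S_k$. Since $f(\overline{S_k})$ is compact, it also contains the closures of $S_{k_0},\dots,S_{k+1}$. Thus we can take $A_k:=\overline{S_{k_0+k}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(A_k)$ be as in Proposition~\ref{prop:cover}. Call a sequence $s=(s_n)_{n\geq0}$ of non-negative integers \emph{admissible} if $s_{n+1}\leq s_n+1$ for all $n$. In this case $f(A_{s_n})\supset A_{s_{n+1}}$, so any point of $A_{s_N}$ can be pulled back successively through $A_{s_{N-1}},\dots,A_{s_0}$. The nested compact sets $\bigcap_{n=0}^N f^{-n}(A_{s_n})$ are therefore non-empty, and there is a point $z\in J(f)$ with
\begin{equation}\label{eqn:follow}
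 f^n(z)\in A_{s_n}\qquad\text{for all }n\geq0.
\end{equation}
The sets $A_k$ are bounded and tend to infinity. So any such $z$ escapes if and only if $s_n\to\infty$, and has unbounded orbit if and only if $s$ is unbounded.

Write $X=\bigcup_{j\geq0}K_j$ with $K_j$ compact. As $K_j\subset\UO(f)$, the open sets
\[ \{z\in\C\colon f^n(z)\notin A_0\cup\dots\cup A_j\},\qquad n\geq0, \]
cover $K_j$. Hence there is $N_j\geq1$ such that those with $n<N_j$ already do so. Consider the two admissible sequences
\begin{equation}\label{eqn:sequences}
 (0)^{N_0}\,(1)^{N_1}\,(2)^{N_2}\dots\qquad\text{and}\qquad
 (0)^{N_0}\,(0,1)^{N_1}\,(0,1,2)^{N_2}\dots,
\end{equation}
where the exponents indicate how often a block is repeated. By \eqref{eqn:follow}, the first yields a point $\zeta\in I(f)\cap J(f)$, and the second a point $\omega\in\BU(f)\cap J(f)$. For every $j$, the first $N_j$ entries of either sequence are at most $j$. So $f^n(\zeta)$ and $f^n(\omega)$ lie in $A_0\cup\dots\cup A_j$ for all $n<N_j$, and therefore $\zeta,\omega\notin K_j$. We conclude that $\zeta,\omega\notin X$.

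The final statement follows because each of the six sets lies in $\UO(f)$ and contains either $I(f)\cap J(f)$ or $\BU(f)\cap J(f)$.
\end{proof}

We end with two further applications of Proposition~\ref{prop:cover}. The first is the slow escape theorem of Rippon and Stallard for entire functions, in the form \cite[Theorem~2.1]{Rem20} on which the original proof of Theorem~\ref{thm:main} was based.

\begin{cor}
Given a transcendental entire function $f$ and $R_0\geq0$, there is $M_0>R_0$ for which the following holds. Whenever $a_n\geq M_0$ for all $n$ and $a_n\to\infty$, each of $I(f)\cap J(f)$ and $\BU(f)\cap J(f)$ contains a point $z$ with $R_0\leq|f^n(z)|\leq a_n$ for all $n\geq0$.
\end{cor}

\begin{proof}
After discarding finitely many of the $A_k$ and renumbering, we may assume that none of them meets $\Delta_{R_0}$. Choose $M_0$ with $A_0\subset\Delta_{M_0}$, and then $N_j\geq1$ such that $A_{j+1}\subset\Delta_{a_n}$ for $n\geq N_j$. In either sequence \eqref{eqn:sequences}, $s_n=j+1$ implies $n\geq N_j$. Hence $A_{s_n}\subset\Delta_{a_n}$ for all $n$, and the points given by \eqref{eqn:follow} are as required.
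\end{proof}

Lipham \cite[Theorem~1]{Lip20} proved that the escaping set of $e^z+a$, where $a\in\C$, is never $G_{\delta\sigma}$; that is, it is not a countable union of $G_\delta$ sets. Our second application extends this to all transcendental entire functions. Here we rely on two results from descriptive set theory.
\begin{enumerate}
\item[(a)] The set of sequences tending to infinity is not $G_{\delta\sigma}$ in $\N_0^{\N_0}$ \cite[Section~23.A]{Kec95}.
\item[(b)] If $\pi\colon Z\to\Sigma$ is a continuous surjection between compact metrisable spaces, $C\subset\Sigma$, and $\pi^{-1}(C)$ is $G_{\delta\sigma}$, then $C$ is $G_{\delta\sigma}$. This is due to Saint Raymond \cite{SR76}; see also \cite[24.20]{Kec95}.
\end{enumerate}

\begin{cor}
If $f$ is a transcendental entire function, then neither $I(f)$ nor $I(f)\cap J(f)$ is a $G_{\delta\sigma}$ set.
\end{cor}

\begin{proof}
The admissible sequences with $s_0=0$ form a compact subset $\Sigma$ of $\N_0^{\N_0}$. The pairs $(s,z)\in\Sigma\times A_0$ satisfying \eqref{eqn:follow} form a compact set $Z$, and we have seen that the projection $\pi\colon Z\to\Sigma$ is onto. For $C:=\{s\in\Sigma\colon s_n\to\infty\}$, we have
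\[ \pi^{-1}(C)=\{(s,z)\in Z\colon z\in I(f)\}=\{(s,z)\in Z\colon z\in I(f)\cap J(f)\}. \]
If either set in the statement were $G_{\delta\sigma}$, then $C$ would be too, by (b).

Now $s_0:=0$ and $s_{n+1}:=\min\{x_n,s_n+1\}$ define a continuous map $x\mapsto s$ from $\N_0^{\N_0}$ to $\Sigma$. We have $s_{n+1}\leq x_n$, and if $x_n\geq k$ for $n\geq N$, then $s_n\geq k$ for $n\geq N+k$. So the preimage of $C$ under this map consists exactly of the sequences tending to infinity. By (a), $C$ is not $G_{\delta\sigma}$.
\end{proof}

\begin{thebibliography}{Rem20}

\bibitem[Ber93]{Ber93}
W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), no.~2, 151--188.

\bibitem[BR25]{BR25}
W.~Bergweiler and L.~Rempe, \emph{The escaping set in transcendental dynamics}, arXiv:2507.11370, 2025.

\bibitem[Ere89]{Ere89}
A.~\`E. Eremenko, \emph{On the iteration of entire functions}, Dynamical systems and ergodic theory (Warsaw, 1986), Banach Center Publ., vol.~23, PWN, Warsaw, 1989, pp.~339--345.

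\bibitem[Fat26]{Fat26}
P.~Fatou, \emph{Sur l'it\'eration des fonctions transcendantes enti\`eres}, Acta Math. \textbf{47} (1926), 337--370.

\bibitem[Kec95]{Kec95}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, New York, 1995.

\bibitem[Lip20]{Lip20}
D.~S. Lipham, \emph{Exponential iteration and Borel sets}, arXiv:2010.13876, 2020.

\bibitem[Obe09]{Obe09}
\emph{Mini-Workshop: The Escaping Set in Transcendental Dynamics}, organised by W.~Bergweiler and G.~Stallard, Oberwolfach Rep. \textbf{6} (2009), no.~4, 2927--2963.

\bibitem[Rem20]{Rem20}
L.~Rempe, \emph{Escaping sets are not sigma-compact}, arXiv:2006.16946, 2020.

\bibitem[RS11]{RS11}
P.~J. Rippon and G.~M. Stallard, \emph{Slow escaping points of meromorphic functions}, Trans. Amer. Math. Soc. \textbf{363} (2011), no.~8, 4171--4201.

\bibitem[RS15]{RS15}
P.~J. Rippon and G.~M. Stallard, \emph{Annular itineraries for entire functions}, Trans. Amer. Math. Soc. \textbf{367} (2015), no.~1, 377--399.

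\bibitem[SR76]{SR76}
J.~Saint Raymond, \emph{Fonctions bor\'eliennes sur un quotient}, Bull. Sci. Math. (2) \textbf{100} (1976), 141--147.

\end{thebibliography}

\end{document}
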